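\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\toL}{\to^{\mathcal L}}

\begin{document}

\title{A short proof of the high-frequency Donsker theorem\\ for L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the uniform central limit theorem of Nickl, Rei\ss, S\"ohl and Trabs for smoothed empirical processes built from high-frequency increments of a L\'evy process. Up to a small error the smoothed process is an average of translates of the unsmoothed one. A single maximal inequality shows both that the latter is tight and that translating it has little effect. No entropy bounds or multiplier theorems are used, and the density bound on the law of the increments that was previously assumed turns out to be unnecessary. The Donsker theorems for the direct and the spectral estimator of the L\'evy measure are also derived, under weaker hypotheses than before.
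\end{abstract}

\section{Introduction}

Let $(L_t:t\ge0)$ be a L\'evy process on the real line with triplet $(\sigma^2,\gamma,\nu)$, and let the data be the increments
\[
X_j=L_{j\Delta}-L_{(j-1)\Delta},\qquad j=1,\dots,n.
\]
We write $\PP_\Delta$ for their common law and $\PP_{\Delta,n}$ for their empirical measure. Throughout, $\Delta=\Delta_n\to0$ and $n\Delta\to\infty$. The aim is to estimate, in supremum norm, a weighted distribution function of the L\'evy measure such as $t\mapsto\int_{-\infty}^t(1\wedge x^2)\nu(\mathrm dx)$.

\smallskip

For fixed $\Delta$ a Donsker theorem away from the origin is due to \cite{NR12}. At high frequency, \cite{FL11} constructed confidence bands for L\'evy densities, and \cite{BV13} obtained a functional limit theorem for tail integrals. \cite{NRST}, referred to as NRST below, proved Donsker theorems on the whole line for a counting estimator and for a spectral estimator. \cite{HV17} later treated a truncated counting estimator for It\^o semimartingales, using a general limit theorem for triangular arrays of processes. Their result does not involve spectral smoothing.

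\smallskip

The central result of NRST, their Theorem~11, is a uniform central limit theorem for the random measure $\sqrt{n/\Delta}\,x^2(\PP_{\Delta,n}-\PP_\Delta)$ convolved with $\F^{-1}m$, where $m$ is a Fourier multiplier depending on $n$. Their proof lets $m$ act on the index functions and splits these into three parts. It then combines a pseudo-differential inequality, the Mikhlin theorem, bracketing in Besov spaces, Vapnik--Chervonenkis bounds and an extension of a tightness criterion of \cite{GN08}.

\smallskip

We give a short proof of that theorem, Theorem~\ref{thm:main} below, by letting the convolution act on the sample paths instead. A fourth-moment bound shows that a small translation changes the unsmoothed process by at most a multiple of $(n\Delta)^{-1/4}$, up to powers of $\Delta$ and of the size of the translation. The measure $\F^{-1}m$ concentrates near zero and has total variation $O(\log(1/\Delta))$. The product of these two bounds tends to zero under precisely the condition $\log^4(1/\Delta)=o(n\Delta)$ of NRST. The argument has no use for their main hypothesis $\|x^3\PP_\Delta\|_\infty\lesssim\Delta$.

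\smallskip

The ingredients are known. Viewing a smoothed empirical process as an average of translates goes back at least to \cite{Y92} and \cite{vdV94}. Limit theorems are transferred from the ordinary empirical process on the line to other processes by \cite{RW18} and \cite{BZ23}. Tightness through fourth moments is classical \citep{B68}, and the convolution identity in Lemma~\ref{lem:id} appears in NRST. What we add is a quantitative comparison, Proposition~\ref{prop:key}, that tolerates signed kernels of unbounded total variation. No result of NRST is used without proof.

\smallskip

Section~\ref{sec:results} states the limit theorems for the estimators, and Section~\ref{sec:proc} the theorem on the smoothed process. Section~\ref{sec:disc} compares the hypotheses with those of NRST. The estimators are dealt with in Section~\ref{sec:proofs}. The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:mainproof}, which can be read directly after Sections~\ref{sec:notation} and~\ref{sec:proc}.

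\section{Main results: Estimation of the L\'evy measure}\label{sec:results}

\subsection{Notation and assumptions}\label{sec:notation}

We write $\toL$ for convergence in law in $\ell^\infty(T)$ in the sense of \cite{vdVW}, $\F\mu(u)=\int e^{iux}\mu(\mathrm dx)$ for the Fourier transform, and $\|\mu\|=|\mu|(\R)$ for the total variation of a signed measure. A measure and its Lebesgue density are denoted by the same letter. Constants implied by $\lesssim$ depend only on the triplet and on the fixed objects in the assumptions. We may suppose $\Delta\le1/2$. The next two assumptions are in force throughout.

\begin{assumption}\label{ass:nu}
We have $\int x^4\nu(\mathrm dx)<\infty$, and $\nu$ has a Lebesgue density for which $(1\wedge x^4)\nu$ is bounded.
\end{assumption}

\begin{assumption}\label{ass:rho}
The weight $\rho:\R\to\R$ satisfies $|\rho(x)|\lesssim1\wedge x^{-2}$, and both $\rho$ and $x\rho$ are Lipschitz.
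\end{assumption}

Put
\[
g_t=\rho\1_{(-\infty,t]},\qquad w=x^2\rho,\qquad \lambda=w^2\nu .
\]
Then $w$ is bounded, and $\lambda$ is a finite measure with a bounded density. The limit process is $\G(t)=\mathbb B(\lambda((-\infty,t]))$, where $\mathbb B$ is a standard Brownian motion. Its covariance is $\int x^4g_tg_{t'}\dd\nu$.

The characteristic function of $\PP_\Delta$ is $\varphi_\Delta=e^{\Delta\psi}$, where \citep[Section~8]{Sato}
\[
\psi(u)=i\gamma u-\frac{\sigma^2u^2}2+\int(e^{iux}-1-iux)\nu(\mathrm dx),\qquad
-\psi''=\F\nu_\sigma,\quad\nu_\sigma:=\sigma^2\delta_0+x^2\nu .
\]
Let $X$ have law $\PP_\Delta$, and let $Y,Y'$ be independent with law $\PP_{\Delta/2}$. The cumulants of $X$ are proportional to $\Delta$, so
\begin{equation}\label{eq:mom}
|\E X|+\E X^2+\E X^4\lesssim\Delta,\qquad \E|X|\lesssim\Delta^{1/2},
\end{equation}
and the same bounds hold for $Y$.

\begin{lemma}\label{lem:id}
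For bounded measurable $f$,
\[
\frac1\Delta\E[X^2f(X)]=\E\int f(x+X)\nu_\sigma(\mathrm dx)+\frac4\Delta\E[YY'f(Y+Y')].
\]
\end{lemma}
\begin{proof}
The identity $\varphi_\Delta''=\Delta\psi''\varphi_\Delta+4(\varphi_{\Delta/2}')^2$ says that the finite signed measures $x^2\PP_\Delta$ and $\Delta\nu_\sigma*\PP_\Delta+4(x\PP_{\Delta/2})*(x\PP_{\Delta/2})$ have the same Fourier transform.
\end{proof}

\subsection{The direct estimator}

There are two targets. The first is $N(t)=\int x^2g_t\dd\nu$, $t\in\R$; the choice $\rho=1\wedge x^{-2}$ gives the function in the introduction. For the second, fix $\zeta>0$ and let $V=\{t:|t|\ge\zeta\}$. Put $f_t=\1_{(-\infty,t]}$ for $t<0$, $f_t=\1_{[t,\infty)}$ for $t>0$, and $\mathcal N(t)=\int f_t\dd\nu$, $t\in V$. Let $\mathbb W$ be the centred Gaussian process on $V$ with covariance $\int f_tf_{t'}\dd\nu$. The direct estimators are
\[
\tilde N_n(t)=\frac1{n\Delta}\sum_{j=1}^nX_j^2g_t(X_j),\qquad
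\tilde{\mathcal N}_n(t)=\frac1{n\Delta}\sum_{j=1}^nf_t(X_j).
\]
As in NRST, the bias is controlled by a H\"older condition. We call the family $(g_t)$ \emph{$s$-regular}, $s>0$, if the functions
\[
H_t(y)=\int g_t(x+y)x^2\nu(\mathrm dx)
\]
are bounded in $C^s(U)$, uniformly in $t$, for some open interval $U\ni0$. Here $C^s$ refers to bounded derivatives of all orders less than $s$, the highest of which is H\"older continuous with the remaining exponent in $(0,1]$. The same definition applies to the family $(x^{-2}f_t)_{t\in V}$.

\begin{theorem}\label{thm:direct}
Let $\sigma=0$ and $s\in(0,2]$. Suppose that $(g_t)$ is $s$-regular, that $\int|x|^{4/(2+s)}\nu(\mathrm dx)<\infty$ and that $n\Delta^{s+1}\to0$. Then $\sqrt{n\Delta}(\tilde N_n-N)\toL\G$ in $\ell^\infty(\R)$.
\end{theorem}

\begin{theorem}\label{thm:tail}
Suppose that the density $\nu$ is Lipschitz on an open set containing $V$ and that $n\Delta^3\to0$. Then $\sqrt{n\Delta}(\tilde{\mathcal N}_n-\mathcal N)\toL\mathbb W$ in $\ell^\infty(V)$.
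\end{theorem}

\subsection{The spectral estimator}

Let $\hat\varphi=\F\PP_{\Delta,n}$ and $\hat\psi''=\Delta^{-1}(\hat\varphi''/\hat\varphi-(\hat\varphi'/\hat\varphi)^2)$. Take a real kernel $K\in L^1(\R)$ and $p\in\mathbb N$ with
\[
\int K=1,\quad\int x^lK=0\ \ (1\le l\le p),\quad x^{p+1}K\in L^1(\R),\quad\operatorname{supp}\F K\subset[-1,1],
\]
and set $K_h=h^{-1}K(\cdot/h)$. Given an estimator $\hat\sigma^2$ of $\sigma^2$, define
\[
\hat N_n(t)=\int g_t(x)\,\F^{-1}\big[(-\hat\psi''-\hat\sigma^2)\F K_h\big](x)\dd x ,
\]
and define $\hat{\mathcal N}_n(t)$ by the same formula with $x^{-2}f_t$ in place of $g_t$. Both are set to zero if $\hat\varphi$ vanishes somewhere in $[-1/h,1/h]$.

\begin{theorem}\label{thm:spectral}
Let $0<s\le p$, $h\asymp\Delta^{1/2}$, $n\Delta^{s+1}\to0$ and $\hat\sigma^2-\sigma^2=o_P((n\Delta)^{-1/2})$.
\begin{enumerate}
\item[(i)] If $(g_t)$ is $s$-regular, then $\sqrt{n\Delta}(\hat N_n-N)\toL\G$ in $\ell^\infty(\R)$.
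\item[(ii)] If $(x^{-2}f_t)_{t\in V}$ is $s$-regular, then $\sqrt{n\Delta}(\hat{\mathcal N}_n-\mathcal N)\toL\mathbb W$ in $\ell^\infty(V)$.
\end{enumerate}
\end{theorem}

\section{The smoothed empirical process}\label{sec:proc}

For a $\PP_\Delta$-integrable function $f$ let
\[
Z_n[f](t)=\sqrt{\frac n\Delta}\int_{(-\infty,t]}f\dd(\PP_{\Delta,n}-\PP_\Delta),\qquad Z_n:=Z_n[w].
\]
Thus $Z_n=\sqrt{n\Delta}(\tilde N_n-\E\tilde N_n)$. Its smoothed version with respect to a finite signed measure $\mu$ is
\[
\G_n^\mu(t)=\sqrt{\frac n\Delta}\int g_t\dd\big[\big(x^2(\PP_{\Delta,n}-\PP_\Delta)\big)*\mu\big],\qquad t\in\R .
\]
These processes are right-continuous, so their suprema are measurable. All our limit theorems rest on the following statement.

\begin{proposition}\label{prop:key}
We have $Z_n\toL\G$ in $\ell^\infty(\R)$. Moreover, with $r_n=\Delta^{1/8}+(n\Delta)^{-1/4}$, every finite signed measure $\mu$ satisfies
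\begin{equation}\label{eq:key}
\E\big\|\G_n^\mu-\mu(\R)Z_n\big\|_\infty\lesssim\int(1\wedge|z|)^{1/4}\,|\mu|(\mathrm dz)+r_n\|\mu\| ,
\end{equation}
with a constant independent of $\mu$ and $n$.
\end{proposition}

In NRST the smoothing is specified through $m=\F\mu$. We keep the following part of their conditions.

\begin{assumption}\label{ass:m}
The functions $m=m_n:\R\to\mathbb C$ are twice differentiable and satisfy
\[
m(0)\to1,\qquad\|m''\|_{L^2}=o(\Delta^{1/2}),\qquad|m^{(l)}(u)|\lesssim(1+|u|)^{-l}\quad(l=0,1,2).
\]
In addition, one of the following holds:
\begin{enumerate}
\item[(a)] $\F^{-1}m$ is a finite signed measure with $\|\F^{-1}m\|\lesssim1$;
\item[(b)] $\F^{-1}m$ is real-valued and $\operatorname{supp}m\subset[-C\Delta^{-1/2},C\Delta^{-1/2}]$ for a fixed $C$.
\end{enumerate}
\end{assumption}

We shall see that $\F^{-1}m$ is a finite signed measure in case (b) too. We can therefore define $\G_n=\G_n^\mu$ with $\mu=\F^{-1}m$.

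\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:nu}, \ref{ass:rho} and~\ref{ass:m} hold, and let $\Delta\to0$ and $n\Delta\to\infty$. In case (b) suppose also that $\log^4(1/\Delta)=o(n\Delta)$. Then
\[
\G_n\toL\G\quad\text{in }\ell^\infty(\R).
\]
In particular, $\G_n$ is asymptotically tight and asymptotically equicontinuous, and $\|\G_n\|_\infty=O_P(1)$.
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{The hypotheses of Theorem~\ref{thm:main}}

Theorem~11 of NRST has the same conclusion as Theorem~\ref{thm:main}, and its hypotheses contain ours. Among its further requirements are:
\begin{itemize}
\item a moment of order $4+\varepsilon$ for $\nu$, and a density for $x^3\PP_\Delta$ with $\|x^3\PP_\Delta\|_\infty\lesssim\Delta$;
\item positivity of $\rho$, and bounded variation of $\rho$ and $x\rho$;
\item pointwise convergence $m\to1$ and $\|m'\|_{L^2}\to0$;
\item in case (a), a bound on $\|\F^{-1}[m']\|$ and the logarithmic condition on $\Delta$.
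\end{itemize}
The density bound is a real restriction. For a compound Poisson process with a nonzero linear drift added, $\PP_\Delta$ has an atom away from zero, so $x^3\PP_\Delta$ has no density at all. Assumption~\ref{ass:nu} concerns $\nu$ alone and allows such processes.

\subsection{The hypotheses for the estimators}

Theorems~\ref{thm:direct}--\ref{thm:spectral} contain the three theorems in Section~2 of NRST. They need neither the density bound nor the logarithmic condition. The only hypothesis whose form has changed is the moment condition in Theorem~\ref{thm:direct}. NRST assume one of two alternatives, and each implies it.

In the first, $x\nu$ has a density of bounded variation and the drift vanishes. Then $\int|x|\nu(\mathrm dx)<\infty$, which suffices because $1\le4/(2+s)<2$. In the second, $\nu(x)+\nu(-x)$ is regularly varying at zero with exponent $-1-\beta$, and $s<2-\beta$. Then $\int_{|x|<1}|x|^\alpha\nu(\mathrm dx)<\infty$ for all $\alpha>\beta$, and $4/(2+s)>2-s>\beta$.

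\section{Proofs for the estimators}\label{sec:proofs}

Here we deduce Theorems~\ref{thm:direct}--\ref{thm:spectral} from Proposition~\ref{prop:key}. All bounds are uniform in $t$. Two observations will each be used twice.

First, the functions $H_t$ are uniformly bounded on $\R$. Under $s$-regularity their Taylor polynomials $T_t$ at zero, of the largest degree less than $s$, have uniformly bounded coefficients and satisfy
\begin{equation}\label{eq:taylor}
|H_t(y)-T_t(y)|\lesssim|y|^s\qquad\text{for all }y\in\R .
\end{equation}
Near zero this is Taylor's theorem, and elsewhere it holds by boundedness.

Second, for the results on $V$ we take $\rho=(\zeta^2\vee x^2)^{-1}$ and put
\[
\Lambda F(t)=F(t)\quad(t\le-\zeta),\qquad\Lambda F(t)=F(\infty)-F(t-)\quad(t\ge\zeta).
\]
The map $\Lambda$ is linear and continuous on the closed subspace of $\ell^\infty(\R)$ where these limits exist, and this subspace contains the paths of $\G_n^\mu$ and $\G$. Applying $\Lambda$ replaces $g_t$ by $x^{-2}f_t$, and $\Lambda\G$ has the law of $\mathbb W$. By the continuous mapping theorem, $\G_n^{\mu_n}\toL\G$ therefore implies $\Lambda\G_n^{\mu_n}\toL\mathbb W$.

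\subsection{Proof of Theorem~\ref{thm:direct}}

Since $Z_n\toL\G$, it is enough to show that the bias is $O(\Delta^{s/2})$. By Lemma~\ref{lem:id},
\[
|\E\tilde N_n(t)-N(t)|\lesssim|\E H_t(X)-H_t(0)|+\Delta^{-1}(\E|Y|)^2 .
\]
By \eqref{eq:taylor} and \eqref{eq:mom} the first term is $O(|\E X|+\E|X|^s)=O(\Delta^{s/2})$. For the second, let $\alpha=4/(2+s)\in[1,2)$ and split the compensated jumps of $Y$ at size $a=\Delta^{1/\alpha}$. This gives
\[
\E|Y|\lesssim\Delta+\Big(\Delta\int_{|x|\le a}x^2\dd\nu\Big)^{1/2}+\Delta\int_{|x|>a}|x|\dd\nu
\lesssim\Delta+(\Delta a^{2-\alpha})^{1/2}+\Delta a^{1-\alpha}\lesssim a .
\]
Finally, $a^2/\Delta=\Delta^{s/2}$.\qed

\subsection{Proof of Theorem~\ref{thm:tail}}

The centred and rescaled estimator is $\Lambda Z_n$, so we need to show that the bias is $O(\Delta)$. The argument is a standard one; see \cite{RW02}, \cite{FLH09} and \cite{FL11}. By symmetry let $t\ge\zeta$.

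Put $a=\zeta/2$ and write $X=S+J$. Here $J$ is the sum of the jumps of modulus greater than $a$, which occur at a finite rate $\ell$, and $S$ is independent of $J$. For $\theta>0$ and $|x|\le a$ we have $e^{\theta x}-1-\theta x\le(x/a)^2e^{a\theta}$. Hence $\log\E e^{\theta S}\le C'\Delta e^{a\theta}$ for a constant $C'$. Markov's inequality with $e^{a\theta}=1/\Delta$ gives $\Pr(S\ge\zeta)\lesssim\Delta^2$. Conditioning on the number of large jumps, we obtain
\[
\Pr(X\ge t)=e^{-\ell\Delta}\Delta\,\E A_t(S)+O(\Delta^2),\qquad A_t(y):=\nu(\{x:|x|>a,\ x\ge t-y\}).
\]
The function $A_t$ is bounded by $\ell$. In a fixed neighbourhood of zero it has the derivative $\nu(t-y)$, which is bounded and Lipschitz uniformly in $t$. Thus $|A_t(y)-A_t(0)-y\nu(t)|\lesssim y^2$ on $\R$, and
\[
\E A_t(S)=A_t(0)+O(|\E S|+\E S^2)=\mathcal N(t)+O(\Delta).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:spectral}}

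We prove (i). The proof of (ii) is the same with $x^{-2}f_t$ for $g_t$ and $\Lambda\G_n^\mu$ for $\G_n^\mu$. Write $\varphi=\varphi_\Delta$, $D=\hat\varphi-\varphi$ and $B=[-1/h,1/h]$. On $B$ we have $|\varphi(u)|\ge\exp(-\Delta\nu_\sigma(\R)u^2/2)\gtrsim1$. Also
\[
\E|D(u)|^2\le1/n,\qquad\E|D'(u)|^2\lesssim\Delta/n,\qquad|\varphi'|\le\E|X|\lesssim\Delta^{1/2}.
\]
Since $D(0)=0$, it follows that $\sup_B|D|\le\int_B|D'|=O_P(n^{-1/2})$. We may therefore work on an event of probability tending to one on which $|\hat\varphi|\gtrsim1$ on $B$. There,
\[
\Delta(\hat\psi''-\psi'')=\frac{D''}\varphi-R,\qquad
R:=\frac{\hat\varphi''D}{\varphi\hat\varphi}+\Big(\frac{\hat\varphi'}{\hat\varphi}+\frac{\varphi'}\varphi\Big)\frac{\varphi D'-\varphi'D}{\varphi\hat\varphi}.
\]
Let $\mu=\F^{-1}[\F K_h/\varphi]$. From $-D''=\F[x^2(\PP_{\Delta,n}-\PP_\Delta)]$ and $-\psi''=\F\nu_\sigma$ we get
\begin{align*}
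\hat N_n(t)-N(t)={}&\frac{\G_n^\mu(t)}{\sqrt{n\Delta}}+\frac1\Delta\int g_t\,\F^{-1}[R\,\F K_h]\\
&+\int(H_t-H_t(0))K_h+(\sigma^2-\hat\sigma^2)\int g_tK_h .
\end{align*}
The fourth term is $o_P((n\Delta)^{-1/2})$ by assumption. So is the third, which is $O(h^s)$ by \eqref{eq:taylor} and the vanishing moments of $K$.

For the second term, both $|\hat\varphi''|$ and $|\hat\varphi'|^2$ are at most $\int x^2\dd\PP_{\Delta,n}=O_P(\Delta)$. Hence $|R|\le O_P(1)(\Delta|D|+\Delta^{1/2}|D'|)$ uniformly on $B$, and $\|R\|_{L^2(B)}=O_P(\Delta(nh)^{-1/2})$. By the Cauchy--Schwarz inequality and Plancherel's identity, the second term is $O_P((nh)^{-1/2})=o_P((n\Delta)^{-1/2})$.

For the first term, write $\mu=h^{-1}k(\cdot/h)$ with $\F k(v)=\F K(v)/\varphi(v/h)$. Then $k$ is real. The function $\F k$ is supported in $[-1,1]$, and it and its derivative are bounded uniformly in $n$, because $|\varphi'|\lesssim h$. Plancherel's identity gives $\|(1+|z|)k\|_{L^2}\lesssim1$, and so $\int(1+|z|^{1/4})|k|\lesssim1$ by the Cauchy--Schwarz inequality. Thus $\mu(\R)=1$, and the right-hand side of \eqref{eq:key} is $O(h^{1/4}+r_n)$. Proposition~\ref{prop:key} yields $\G_n^\mu\toL\G$.\qed

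\medskip

Related bounds for the rescaled kernel $k$ are used by \cite{KK20}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Besides Doob's inequality and Lindeberg's theorem, we use two textbook facts. The first is symmetrisation \citep[Lemma~2.3.1]{vdVW}: for $q\ge1$, the $q$-th moment of the supremum of a centred empirical process is at most $2^q$ times that of the uncentred sum with independent random signs attached. The second is the criterion for weak convergence in \citet[Theorem~18.14]{vdV98}: a sequence in $\ell^\infty(T)$ converges in law to a tight limit if its finite-dimensional distributions converge and if, for all $\varepsilon,\eta>0$, there is a finite partition of $T$ such that the largest oscillation within a cell exceeds $\varepsilon$ with probability at most $\eta$ for all large $n$.

\subsection{A maximal inequality and a variance estimate}

\begin{lemma}\label{lem:max}
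Let $v(f)=\Delta^{-1}\E f(X)^2$. Then, with universal constants,
\[
\E\|Z_n[f]\|_\infty^2\lesssim v(f),\qquad\E\|Z_n[f]\|_\infty^4\lesssim v(f)^2+\frac{v(f^2)}{n\Delta}.
\]
\end{lemma}
\begin{proof}
Let $q\in\{2,4\}$, $a_j=f(X_j)/\sqrt{n\Delta}$, and let $\varepsilon_j$ be independent random signs. By symmetrisation,
\[
\E\|Z_n[f]\|_\infty^q\le2^q\,\E\sup_t\Big|\sum_{j:X_j\le t}\varepsilon_ja_j\Big|^q .
\]
Condition on the $X_j$ and arrange them in increasing order. The sums on the right are then partial sums of independent centred variables. By Doob's inequality their maximum has conditional $q$-th moment at most a constant times $\E_\varepsilon|\sum_j\varepsilon_ja_j|^q\le3(\sum_ja_j^2)^{q/2}$. It remains to note that $\sum_ja_j^2$ has mean $v(f)$ and variance at most $v(f^2)/(n\Delta)$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $\lambda_\Delta=\Delta^{-1}w^2\PP_\Delta$. Then $|\lambda_\Delta(I)-\lambda(I)|\lesssim\Delta^{1/2}$, uniformly over all intervals $I$, bounded or not.
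\end{lemma}
\begin{proof}
The function $b=(x\rho)^2$ is bounded and Lipschitz, and $b(0)=0$. In particular $b\nu_\sigma=\lambda$. Lemma~\ref{lem:id} with $f=b\1_I$ gives
\[
\lambda_\Delta(I)=\E\int b(x+X)\1_I(x+X)\nu_\sigma(\mathrm dx)+\frac4\Delta\E[YY'(b\1_I)(Y+Y')].
\]
Replacing $b(x+X)$ by $b(x)$ changes the first term by $O(\E|X|)$ and turns it into $\E\lambda(I-X)$. This equals $\lambda(I)+O(\E|X|)$, as $\lambda$ has a bounded density. Since $b(Y+Y')\lesssim|Y|+|Y'|$, the second term is $O(\Delta^{-1}\E Y^2\,\E|Y|)$. Now use \eqref{eq:mom}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\textit{Step 1: Oscillations.} For a finite or countable partition $\mathcal I$ of $\R$ into intervals, put
\[
\omega_n(\mathcal I)=\sup_{I\in\mathcal I}\|Z_n[w\1_I]\|_\infty .
\]
If $(t,t']$ meets at most two cells, then $|Z_n(t')-Z_n(t)|\le4\omega_n(\mathcal I)$. We have $v(w\1_I)=\lambda_\Delta(I)$, and $v(w^2\1_I)\lesssim\lambda_\Delta(I)$ because $w$ is bounded. Bound the supremum of fourth powers by their sum, and use Lemma~\ref{lem:max} and $\lambda_\Delta(\R)\lesssim1$:
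\[
\E\,\omega_n(\mathcal I)^4\lesssim\sum_{I\in\mathcal I}\Big(\lambda_\Delta(I)^2+\frac{\lambda_\Delta(I)}{n\Delta}\Big)\lesssim\sup_{I\in\mathcal I}\lambda_\Delta(I)+\frac1{n\Delta}.
\]
By Lemma~\ref{lem:var} and Jensen's inequality,
\begin{equation}\label{eq:osc}
\E\,\omega_n(\mathcal I)\lesssim\sup_{I\in\mathcal I}\lambda(I)^{1/4}+r_n ,
\end{equation}
with a constant independent of $\mathcal I$.

\medskip

\textit{Step 2: Convergence of $Z_n$.} The process $Z_n$ is a sum of $n$ independent centred terms, each bounded by a multiple of $(n\Delta)^{-1/2}\to0$. Since $\E|w(X)|\lesssim\E X^2\lesssim\Delta$, Lemma~\ref{lem:var} gives
\[
\operatorname{Cov}(Z_n(t),Z_n(t'))=\lambda_\Delta((-\infty,t\wedge t'])+O(\Delta)\to\lambda((-\infty,t\wedge t']).
\]
By Lindeberg's theorem the finite-dimensional distributions converge to those of $\G$. The measure $\lambda$ is finite and has no atoms, so there are finite partitions into intervals with $\max_I\lambda(I)$ as small as we wish. As $r_n\to0$, \eqref{eq:osc} and Markov's inequality verify the partition criterion. Hence $Z_n\toL\G$.

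\medskip

\textit{Step 3: Smoothing.} Let $d_z(x)=x^2(\rho(x+z)-\rho(x))$, so that
\[
x^2g_t(x+z)=(w(x)+d_z(x))\1_{(-\infty,t-z]}(x).
\]
By Fubini's theorem,
\begin{equation}\label{eq:transl}
\G_n^\mu(t)-\mu(\R)Z_n(t)=\int\Big(Z_n(t-z)-Z_n(t)+Z_n[d_z](t-z)\Big)\mu(\mathrm dz).
\end{equation}
The integrand vanishes at $z=0$. For $z\ne0$ apply \eqref{eq:osc} to the cells $(j|z|,(j+1)|z|]$, $j\in\Z$. Their $\lambda$-measure is $O(1\wedge|z|)$, and a half-open interval of length $|z|$ meets at most two of them. Therefore
\[
\E\|Z_n(\cdot-z)-Z_n\|_\infty\lesssim(1\wedge|z|)^{1/4}+r_n .
\]
Since $\rho$ is bounded and Lipschitz, $|d_z(x)|\lesssim(1\wedge|z|)x^2$. The first bound of Lemma~\ref{lem:max} and \eqref{eq:mom} give
\[
\E\|Z_n[d_z]\|_\infty\lesssim(1\wedge|z|)(\Delta^{-1}\E X^4)^{1/2}\lesssim1\wedge|z| .
\]
Taking the supremum over $t$ inside the integral in \eqref{eq:transl} and integrating these two bounds against $|\mu|$ proves \eqref{eq:key}.\qed

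\subsection{The measure $\F^{-1}m$ and end of the proof}

Let $\mu=\F^{-1}m$. It is a finite signed measure in case (a) and a bounded continuous function in case (b). In both cases $z^2\mu=-\F^{-1}[m'']$ as tempered distributions. So $\mu$ has a density off the origin, and by the Cauchy--Schwarz inequality and Plancherel's identity,
\begin{equation}\label{eq:tail}
|\mu|(\{|z|>\Delta^{1/3}\})\lesssim\|m''\|_{L^2}\Big(\int_{|z|>\Delta^{1/3}}z^{-4}\dd z\Big)^{1/2}\lesssim\Delta^{-1/2}\|m''\|_{L^2}\to0 .
\end{equation}

In case (b) we have $|\mu(z)|\le\|m\|_{L^1}\lesssim\Delta^{-1/2}$. For $z\ne0$ put $a=\pi/|z|$. Shifting $m$ by $\pm a$ changes the sign of $\mu(z)$, so
\[
4|\mu(z)|\le\frac1{2\pi}\int|m(u+a)-2m(u)+m(u-a)|\dd u\lesssim\int\Big(1\wedge\frac{a^2}{u^2}\Big)\dd u\lesssim\frac1{|z|}.
\]
Here we used $|m|\lesssim1$ for $|u|\le2a$, and the bound on $m''$ for $|u|>2a$. Integrating $|\mu(z)|\lesssim\Delta^{-1/2}\wedge|z|^{-1}$ over $|z|\le\Delta^{1/3}$ and adding \eqref{eq:tail}, we find
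\[
\|\mu\|\lesssim\log(1/\Delta).
\]

In both cases, then, $\mu$ is a finite signed measure, and $\mu(\R)=m(0)\to1$. Splitting the integral in \eqref{eq:key} at $|z|=\Delta^{1/3}$ and using \eqref{eq:tail} gives
\[
\E\|\G_n-m(0)Z_n\|_\infty\lesssim\|\mu\|\big(\Delta^{1/12}+(n\Delta)^{-1/4}\big)+o(1).
\]
This tends to zero: in case (a) because $\|\mu\|\lesssim1$, and in case (b) because $\log^4(1/\Delta)=o(n\Delta)$. As $Z_n\toL\G$, Slutsky's lemma gives $\G_n\toL\G$. The remaining assertions hold for every sequence that converges in law to a tight limit in $\ell^\infty(\R)$ \citep[Theorems~1.5.4 and~1.5.7]{vdVW}.\qed

\end{document}
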